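\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,latexsym}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cg}{{\cal G}}
\newcommand{\ca}{{\cal A}}
\newcommand{\ce}{{\cal E}}
\newcommand{\cc}{{\cal C}}
\newcommand{\ct}{{\cal T}}
\newcommand{\cb}{{\cal B}}
\newcommand{\sK}{{\sf K}}
\newcommand{\sV}{{\sf V}}
\newcommand{\sN}{{\sf N}}
\newcommand{\LL}{\operatorname{ll}}
\newcommand{\dH}{d_{\rm Hell}}
\newcommand{\pf}{\noindent{\it Proof}\ \ }
\newcommand{\epf}{\hfill$\Box$\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{\bf Bayesian inverse problems for Burgers and Hamilton-Jacobi equations with arbitrarily weak white noise forcing on the whole space}
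\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study inference on the white noise $\dot W$ which drives the inviscid Burgers and Hamilton-Jacobi equations on $\IR^d$ through a potential $F(x)\dot W(t)$, over a semi-infinite time interval. Well-posedness was known when $F$ has a large maximum and a small minimum. We prove it for every nonconstant bounded $F$ whose gradient vanishes at infinity, and for unbounded $F$ up to the growth $(|x|/\log\log|x|)^{1/2}$, beyond which integrable stationary solutions do not exist. For observations of the velocity potential, the posterior computed from a past of length $T$ has Hellinger error $O((\log T)^{-1/3})$. For $d\ge2$ we show that this rate is optimal, and that for some bounded smooth potentials the forward map does not exist.
\end{abstract}

\section{Introduction}
In a Bayesian inverse problem, a prior law for an unknown $W$ is conditioned on data $y=\cg(W)+\sigma$, where $\cg$ is the forward map and $\sigma$ is Gaussian noise. Cotter et al.\ \cite{CDRS} developed this approach in function spaces. Hoang \cite{Hoang} extended it to measure spaces and applied it to
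\begin{equation}
\partial_t\phi+\tfrac12|\nabla\phi|^2+F(x)\dot W(t)=0,\label{HJ}
\end{equation}
and to the Burgers equation for $u=\nabla\phi$,
\begin{equation}
\partial_tu+(u\cdot\nabla)u=-\nabla F(x)\dot W(t).\label{B}
\end{equation}
The unknown is the whole past of the Brownian motion $W$. On $\IR^d$ he obtained the Bayes formula and the local Lipschitz dependence of the posterior on $y$ (\cite{Hoang}, Theorems 5.8 and 5.13). These theorems require $F$ to have a large positive maximum and a large negative minimum which dominate $F$ and $\nabla F$ outside a ball. This excludes a single positive bump, and it excludes all sufficiently small multiples of any given potential.

The work of Latz \cite{Latz} and Sprungk \cite{Sprungk} has since shown that stability in the data asks very little of $\cg$. The remaining difficulty is to construct $\cg$, that is, a solution which has existed for all time. On the torus this was done by E et al.\ \cite{EKMS} and by Iturriaga and Khanin \cite{IK}; for exponential convergence under nondegeneracy conditions see \cite{IKZ}. On $\IR^d$ it was done by Hoang and Khanin \cite{HK} under the size conditions above, and we know of no later result which removes them for \eqref{HJ}. Bakhtin and Khanin \cite{BK} treated discrete polymers, again with a strong maximum. Bakhtin \cite{Bakhtin} needed no size condition for Poisson forcing of finite spatial intensity on the line. The theory for spatially stationary forcing, for example \cite{BCK}, does not apply to $F(x)\dot W(t)$.

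In this paper we remove the size conditions. Write $\LL(r)=\log\log(e^e+r)$. Our results hold in every dimension for every nonconstant $F$ with
\begin{equation}
(1+|F(x)|)\,\LL(|F(x)|)\,|\nabla F(x)|\to0\quad\mbox{as }|x|\to\infty.\label{decay}
\end{equation}
For bounded $F$ this says only that the force vanishes at infinity. The condition also holds whenever $|\nabla F(x)|=o((|x|\LL(|x|))^{-1/2})$. We work under a more general assumption, which includes the potentials of \cite{Hoang,HK} as well. We construct the forward map, prove well-posedness, and show that replacing the infinite past by a past of length $T$, with an unknown initial condition, changes the solution by $O((\log T)^{-1/3})$.

We then show that little more can be true. If $F$ grows faster than $(|x|/\LL(|x|))^{1/2}$, there is no stationary solution with integrable increments. One might still hope for a theorem covering all bounded smooth $F$, but we give a counterexample when $d\ge2$. In these dimensions the rate $(\log T)^{-1/3}$ is also attained, by a smooth compactly supported potential.

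Two ideas are taken from earlier work. One is to exchange minimizers in a time interval where the noise is small, a \emph{narrow place} \cite{EKMS,IK,HK}; Boritchev \cite{Bor} uses such intervals quantitatively on the torus. The other is to localize minimizers by comparing the gain of action inside and outside a ball \cite{HK,Bakhtin}. We make this comparison with the optimal gain $\Lambda$, which is positive for every nonconstant $F$. The gain outside the ball is controlled by a large-scale form of Taylor's estimate of Brownian variation \cite{Taylor} and by Gaussian isoperimetry.

Section 2 recalls the abstract theory, and section 3 formulates the inverse problems. Section 4 contains the main results, Theorems \ref{thm:forward}, \ref{thm:HJ} and \ref{thm:B}. Section 5 concerns their sharpness and says what remains open. The longer proofs are in section 6.

Throughout, $B(\rho)$ is the closed ball of radius $\rho$ about $0$, and $|\cdot|_\Sigma=|\Sigma^{-1/2}\cdot|$. The letter $c$ stands for positive deterministic constants which may change from line to line.

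\section{Bayesian inverse problems in measure spaces}
Let $(X,\mu_0)$ be a probability space and let $\cg:X\to\IR^m$ be measurable. Suppose that $y=\cg(x)+\sigma$, where $\sigma\sim{\cal N}(0,\Sigma)$ is independent of $x\sim\mu_0$ and $\Sigma$ is positive definite. By \cite[Theorem 2.1]{CDRS} and \cite[Theorem 2.1]{Hoang}, the posterior $\mu^y$ is given by
\begin{equation}
\frac{d\mu^y}{d\mu_0}(x)\propto\exp\big(-\tfrac12|y-\cg(x)|_\Sigma^2\big).\label{Bayes}
\end{equation}
The Hellinger distance $\dH$ is $2^{-1/2}$ times the $L^2(\mu_0)$ distance between the square roots of the densities. The following estimate is of a standard type (cf.\ \cite{Latz,Sprungk}).

\begin{lemma}\label{lem:hell}
Let $\tilde\mu^y$ be the posterior for a second measurable map $\tilde\cg$. There is $c(r)$, depending only on $r,\Sigma$ and $\cg$, such that for $|y|\le r$ and all $y'$,
\[
\dH(\mu^y,\tilde\mu^{y'})\le c(r)\Big(|y-y'|+\big\|\min\{1,|\cg-\tilde\cg|\}\big\|_{L^2(\mu_0)}\Big).
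\]
\end{lemma}
\pf The function $h(v)=\exp(-|v|_\Sigma^2/4)$ is bounded and Lipschitz. Put $f=h(y-\cg)$ and $\tilde f=h(y'-\tilde\cg)$. In the norm of $L^2(\mu_0)$,
\[
\sqrt2\,\dH(\mu^y,\tilde\mu^{y'})=\Big\|\frac f{\|f\|}-\frac{\tilde f}{\|\tilde f\|}\Big\|\le\frac{2\|f-\tilde f\|}{\|f\|}.
\]
Since $\cg$ is bounded on a set of measure at least $1/2$, the norm $\|f\|$ is bounded below for $|y|\le r$.\epf

\section{Bayesian inverse problems for equations with white noise forcing}
\subsection{Stochastic Burgers and Hamilton-Jacobi equations}
We always assume that $F\in C^3(\IR^d)$ has bounded derivatives of orders one to three; $F$ itself may be unbounded. Let $\kappa=\sup|\nabla F|$. Let $W$ be a two-sided Brownian motion, and let $\omega(I)$ be its oscillation on an interval $I$. For a curve $\gamma\in H^1([s,t];\IR^d)$ put
\[
\sK(\gamma)=\int_s^t|\dot\gamma|^2d\tau,\qquad \sV(\gamma)=\int_s^t|\dot\gamma|d\tau,\qquad \sN(\gamma)=\int_s^tF(\gamma)\,dW,
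\]
the last integral being defined by integration by parts. The action is $\ca=\frac12\sK-\sN$, and $A_{s,t}(x,x')$ is its minimum over curves from $(x,s)$ to $(x',t)$. The time reversal $\gamma(\tau)\mapsto\gamma(-\tau)$, $W(\tau)\mapsto-W(-\tau)$ preserves both the action and the law of $W$.

Integrating by parts on each side of a time at which $|F(\gamma)|$ is smallest gives
\begin{equation}
|\sN(\gamma)|\le\big(\min|F\circ\gamma|+{\rm Var}(F\circ\gamma)\big)\,\omega[s,t],\qquad {\rm Var}(F\circ\gamma)\le\kappa\sV(\gamma),\label{parts}
\end{equation}
where Var is total variation. As $\sV^2\le(t-s)\sK$, it follows that
\begin{equation}
\ca(\gamma)\ge\tfrac14\sK(\gamma)-\kappa^2(t-s)\,\omega[s,t]^2-\min|F\circ\gamma|\;\omega[s,t].\label{low}
\end{equation}
A straight segment in $B(\rho)$, traversed at constant speed, satisfies
\begin{equation}
\ca(\gamma)\le 2\rho^2/(t-s)+c(1+\rho)\,\omega[s,t].\label{up}
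\end{equation}

Let $\psi$ be continuous and bounded below by $-c(1+|x|)$. The solution of \eqref{HJ} with initial condition $\psi$ at time $s$ is given by the Lax-Oleinik formula
\[
\phi_s^\psi(x,t)=\min_{x'}\{\psi(x')+A_{s,t}(x',x)\},
\]
and $\nabla\phi_s^\psi$ is the corresponding solution of \eqref{B}. By \eqref{low} and the direct method, minimizing curves exist. The functions $A_{s,t}$ and $\phi_s^\psi(x,t)$, $t>s$, are continuous, also with respect to $W$. A \emph{global solution} is a continuous $\phi$ with $\phi(x,t)=\min_{x'}\{\phi(x',s)+A_{s,t}(x',x)\}$ for all $s<t$.

The process $A_{s,t}(x,x)$ is subadditive. Define
\begin{equation}
\Lambda=\Lambda(F)=\sup_{t>0}\frac{-\IE A_{0,t}(x,x)}t=\lim_{t\to\infty}\frac{-\IE A_{0,t}(x,x)}t\in[0,\infty].\label{Lambda}
\end{equation}
By \eqref{up}, the limit does not depend on $x$. By the subadditive ergodic theorem \cite{Kingman}, $A_{0,n}(0,0)/n$ and $A_{-n,0}(0,0)/n$ tend to $-\Lambda$ almost surely. If $F$ is bounded, then \eqref{low} on unit intervals shows that $\Lambda<\infty$.

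\begin{lemma}\label{lem:pos}
If $F$ is not constant, then $\Lambda>0$.
\end{lemma}
\pf Choose $x$ with $\nabla F(x)\neq0$, and let $h(\tau)=\tau(1-\tau)$ on $[0,1]$. The action of $x+\ep h\nabla F(x)$ has derivative $-|\nabla F(x)|^2\int h\,dW$ at $\ep=0$. This is almost surely nonzero, so the constant curve is not a minimizer. The action of the constant curve has mean zero, and hence $\IE A_{0,1}(x,x)<0$.\epf

\subsection{Bayesian inverse problems}
The observations are those of \cite{Hoang}. Fix points $(x_i,t_i)$, $0\le i\le m$, with $t_i\le0$. The prior $\mu_0$ is the Wiener measure on paths $W:(-\infty,0]\to\IR$ with $W(0)=0$. Let $\phi$ be the limit of $\phi_s^0$, up to additive constants, as $s\to-\infty$, provided that this limit exists. Set
\[
\cg_{HJ}(W)=\big(\phi(x_i,t_i)-\phi(x_0,t_0)\big)_{i=1}^m,\qquad
\cg_B(W)=\big(l_i(\nabla\phi(\cdot,t_i))\big)_{i=1}^m,
\]
where the $l_i$ are continuous functionals on $L^1_{\rm loc}(\IR^d;\IR^d)$. In either case, $\mu^y_{s,\psi}$ denotes the posterior obtained by using $\phi^\psi_s$ in place of $\phi$.

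\section{Non-periodic problems}
\subsection{Existence and attraction}
A \emph{$\rho$-excursion} on $[s,t]$ is a curve with $|\gamma|\ge\rho$ throughout and $|\gamma|=\rho$ at one endpoint at least. For $0<\eta<1/2$ let
\[
\ce_{s,t}(\rho,\eta)=\sup\{\eta\sK(\gamma)-\ca(\gamma):\ \gamma\mbox{ is a $\rho$-excursion on }[s,t]\}.
\]
By \eqref{parts}, this is bounded on bounded sets of times.

\begin{assumption}\label{ass}
(i) $|F(x)|=o\big((|x|/\LL(|x|))^{1/2}\big)$ as $|x|\to\infty$.

(ii) $\Lambda<\infty$, and there are $\eta_0\in(0,1/2)$ and $\lambda_0\in[0,\Lambda)$ such that, for every sufficiently large $\rho$, almost surely
\[
\limsup_{t\to\infty}t^{-1}\ce_{0,t}(\rho,\eta_0)\le\lambda_0.
\]
\end{assumption}
Thus we ask only that curves gain action more slowly near infinity than the best loops do. The next proposition is proved in section \ref{s:class}.

\begin{proposition}\label{prop:class}
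(a) Every nonconstant $F$ satisfying \eqref{decay} satisfies Assumption \ref{ass}, with any $\eta_0\in(0,1/2)$ and any $\lambda_0\in(0,\Lambda)$.

(b) Every $F$ satisfying Assumption 5.1 of \cite{Hoang} satisfies Assumption \ref{ass}.
\end{proposition}

Put $\theta_0=2\sqrt{\eta_0(\Lambda-\lambda_0)}$ and $Q_\rho=B(\rho)\times[-\rho,\rho]$. For $0\le\theta<\theta_0$, let $\cc_\theta(s)$ be the class of continuous $\psi$ such that
\[
\psi(x)\ge\psi(0)-\theta|x|-\sqrt{|s|}\quad\mbox{for all }x.
\]
A fixed $\psi$ with $\liminf_{|x|\to\infty}\psi(x)/|x|>-\theta_0$ belongs to such a class for all large $|s|$. Under \eqref{decay}, $\theta_0$ can be taken arbitrarily close to $\sqrt{2\Lambda}$. A basin of attraction of this form appears in \cite{Bakhtin} for Poisson forcing.

The main technical step, proved in section \ref{s:loc}, is to find a long narrow place at whose ends all minimizers lie in a fixed ball.

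\begin{proposition}\label{prop:loc}
Let Assumption \ref{ass} hold, let $\theta<\theta_0$, and let $\rho$ be sufficiently large. There is a constant $R$ with the following property. For large $T$ put
\[
w=\sqrt T,\qquad \ell=(\tfrac1{20}\log T)^{1/3}.
\]
There are events $\Omega_T$, with $\IP(\Omega_T^c)\le c_p(\log T)^{-p}$ for every $p$, on which some interval $[a,b]\subset[-T/2,-3w]$ has these properties:
\begin{itemize}
\item[(a)] $b-a=\ell$ and $\omega[a,b]\le1/\ell$;
\item[(b)] if $s\le-T$, $\psi\in\cc_\theta(s)$ and $(x,t)\in Q_\rho$, then every minimizer $\gamma$ for $\phi_s^\psi(x,t)$ has $\gamma(a),\gamma(b)\in B(R)$ and visits $B(\rho)$ during $[-3w,-2w]$.
\end{itemize}
\end{proposition}

\begin{theorem}\label{thm:forward}
Under Assumption \ref{ass} there is a random function $\phi$ on $\IR^d\times\IR$ with the following properties, for every $\theta<\theta_0$.

(i) For each $\rho$ there is $c$ such that, for all $p$ and all large $T$, with probability at least $1-c_p(\log T)^{-p}$,
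\begin{equation}
\sup_{s\le-T}\ \sup_{\psi\in\cc_\theta(s)}\ \sup_{Q_\rho}\big|\phi_s^\psi-\phi_s^\psi(0,0)-\phi\big|\le c(\log T)^{-1/3}.\label{rate}
\end{equation}
Almost surely, \eqref{rate} holds for all sufficiently large $T$.

(ii) Almost surely $\phi$ is a global solution. Its increments $\phi(x,t)-\phi(x',t')$ are stationary in time, integrable, and determined by the noise before $\max\{t,t'\}$.

(iii) Almost surely, for every $t$, $\nabla\phi_s^\psi(\cdot,t)\to\nabla\phi(\cdot,t)$ in $L^1_{\rm loc}$ as $s\to-\infty$, uniformly over $\psi\in\cc_\theta(s)$.
\end{theorem}
\pf (i) We may enlarge $\rho$. Work on $\Omega_T$, and let $\phi^1,\phi^2$ be two of the solutions in \eqref{rate}. For $P,P'\in Q_\rho$, let $\gamma^1$ be a minimizer for $\phi^1(P)$ and $\gamma^2$ a minimizer for $\phi^2(P')$. The curve which follows $\gamma^1$ until time $a$, goes straight to $(\gamma^2(b),b)$ and then follows $\gamma^2$ is a competitor for $\phi^1(P')$. Exchanging the indices gives a competitor for $\phi^2(P)$.

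On $[a,b]$, each new segment has action at most $c/\ell$ by \eqref{up}, and each discarded piece has action at least $-c/\ell$ by \eqref{low}. Hence
\[
\phi^1(P')+\phi^2(P)\le\phi^1(P)+\phi^2(P')+c/\ell .
\]
So the oscillation of $\phi^1-\phi^2$ on $Q_\rho$ is at most $c/\ell$. By the Borel-Cantelli lemma, $\Omega_{2^k}$ almost surely occurs for all large $k$. Therefore $\phi_s^0-\phi_s^0(0,0)$ converges locally uniformly to a limit $\phi$, and (i) follows.

(ii) On $\Omega_T$, a minimizer ending at $(x,t)\in Q_\rho$ minimizes the action on $[a,t]$ between two points of a fixed ball. Comparing \eqref{low} with \eqref{up} gives
\begin{equation}
\sK(\gamma|_{[a,t]})\le C,\label{energy}
\end{equation}
where $C$ is random but independent of $s\le-T$, $\psi$ and $x$. Since $a\le-3\sqrt T$, these minimizers are uniformly bounded on any compact time interval. We can thus pass to the limit in the Lax-Oleinik formula, and $\phi$ is a global solution. Stationarity and dependence on the past are inherited from $\phi^0_s$.

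To prove integrability, let $\xi_k=\phi(0,-k)-\phi(0,-k-1)$. This sequence is stationary and ergodic, and $\xi_k\le A_{-k-1,-k}(0,0)$. Hence, almost surely,
\[
n^{-1}\big(\phi(0,0)-\phi(0,-n)\big)\to\IE\xi_0\in[-\infty,\infty).
\]
On $\Omega_{n^2}$, for $s\le-n^2$, a minimizer for $\phi_s^0(0,0)$ is at a point $z\in B(\rho)$ at some time $\tau\in[-3n,-2n]$. By \eqref{up},
\begin{align*}
\phi_s^0(0,0)-\phi_s^0(0,-n)&\ge A_{\tau,0}(z,0)-A_{\tau,-n}(z,0)\\
&\ge A_{-4n,0}(0,0)-c(1+\omega[-4n,0]).
\end{align*}
Let $s\to-\infty$, divide by $n$ and let $n\to\infty$. This gives $\IE\xi_0\ge-4\Lambda$, so $\phi(0,k)$ is integrable for every integer $k$. For an integer $k>|t|$,
\[
\phi(0,k)-A_{t,k}(x,0)\le\phi(x,t)\le\phi(0,-k)+A_{-k,t}(0,x),
\]
so $\phi(x,t)$ is integrable too.

(iii) Let $\gamma$ be a minimizer for $\phi_s^\psi(x,t)$, let $|h|\le1$, and put $\zeta(\tau)=\max\{\tau-t+1,0\}$. The function $q=F(\gamma+\zeta h)+F(\gamma-\zeta h)-2F(\gamma)$ vanishes up to time $t-1$ and satisfies $|\dot q|\le c|h|^2(1+|\dot\gamma|)$. Use $\gamma\pm\zeta h$ as competitors. Integration by parts and \eqref{energy} give
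\[
\phi_s^\psi(x+h,t)+\phi_s^\psi(x-h,t)-2\phi_s^\psi(x,t)\le C|h|^2
\]
for $x\in B(\rho)$, with $C$ independent of $s\le-T$ and $\psi$. When uniformly semiconcave functions converge locally uniformly, their gradients are locally bounded and converge almost everywhere. This proves (iii).\epf

\subsection{Bayesian inverse problem for Hamilton-Jacobi equation}
\begin{theorem}\label{thm:HJ}
Let Assumption \ref{ass} hold; for example, let $F$ be nonconstant and satisfy \eqref{decay}. Then $\cg_{HJ}$ is defined $\mu_0$-almost everywhere and is integrable. The posterior is given by \eqref{Bayes}, and
\begin{equation}
\dH(\mu^y,\mu^{y'})\le c(r)|y-y'|\qquad\mbox{for }|y|,|y'|\le r.\label{Lip}
\end{equation}
Moreover, for $\theta<\theta_0$, $|y|\le r$, all sufficiently negative $s$ and all $\psi\in\cc_\theta(s)$,
\begin{equation}
\dH(\mu^y_{s,\psi},\mu^y)\le c(r,\theta)(\log|s|)^{-1/3}.\label{postrate}
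\end{equation}
\end{theorem}
\pf By Theorem \ref{thm:forward}, $\cg_{HJ}$ is integrable and is an almost sure limit of continuous functions of $W$. So \eqref{Bayes} holds, and Lemma \ref{lem:hell} gives \eqref{Lip}. By \eqref{rate} with $p=1$, the two forward maps in \eqref{postrate} differ by at most $c(\log|s|)^{-1/3}$ outside an event of probability $c/\log|s|$. Apply Lemma \ref{lem:hell} again.\epf

\subsection{Bayesian inverse problem for Burgers equation}
\begin{theorem}\label{thm:B}
Under Assumption \ref{ass}, $\cg_B$ is defined $\mu_0$-almost everywhere, and its posterior satisfies \eqref{Bayes} and \eqref{Lip}. As $s\to-\infty$, $\dH(\mu^y_{s,\psi},\mu^y)\to0$ uniformly over $|y|\le r$ and $\psi\in\cc_\theta(s)$, for each $\theta<\theta_0$. If $l_i(u)=\int g_i\cdot u\,dx$ with $g_i\in C^1_c$, then \eqref{postrate} holds.
\end{theorem}
\pf The map $W\mapsto\nabla\phi(\cdot,t_i)$ is measurable into the separable space $L^1_{\rm loc}$, because its integrals against test functions are measurable. This gives \eqref{Bayes} and \eqref{Lip}. Along any sequence $s_n\to-\infty$, $\psi_n\in\cc_\theta(s_n)$, the forward maps converge almost surely by Theorem \ref{thm:forward}(iii). Lemma \ref{lem:hell} and dominated convergence give the convergence of the posteriors. For the last assertion, write $l_i(\nabla\phi)=-\int\phi\,{\rm div}g_i\,dx$ and use \eqref{rate}.\epf

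\section{Sharpness of the results}
We begin with the growth condition. Let $M(r)=\max_{B(r)}|F|$.

\begin{theorem}\label{thm:growth}
Suppose that $M(r)(\LL(r)/r)^{1/2}\to\infty$. Then $\Lambda=\infty$, and no global solution has stationary integrable increments. The observations $\phi_s^0(0,0)-\phi_s^0(0,-1)$ are unbounded in $L^1(\mu_0)$ as $s\to-\infty$.
\end{theorem}
\pf Let $r=4^n$, and choose $z\in B(r)$ with $|F(z)|=M(r)$. On $[r,4r]$, let $\gamma_n$ go straight from $0$ to $z$, wait there, and return, each stage taking time $r$. Then $\sK(\gamma_n)\le2r$. The variables $\sN(\gamma_n)$ are independent centred Gaussians with variance at least $rM(r)^2$. By the second Borel-Cantelli lemma, almost surely $\sN(\gamma_n)\ge M(r)\sqrt{r\log n}$ for infinitely many $n$. For these $n$, waiting at $0$ during $[0,r]$ gives
\[
r^{-1}A_{0,4r}(0,0)\le1+o(1)-M(r)\sqrt{(\log n)/r}.
\]
The right side tends to $-\infty$, since $\LL(4^n)\sim\log n$. Thus $\Lambda=\infty$.

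A global solution satisfies $\phi(0,n)-\phi(0,0)\le A_{0,n}(0,0)$. If its increments were stationary and integrable, taking expectations would give $\Lambda<\infty$. Finally, by stationarity,
\[
\sum_{k=1}^n\IE\big[\phi^0_{-k}(0,0)-\phi^0_{-k}(0,-1)\big]=\IE\phi^0_{-n}(0,0)\le\IE A_{-n,0}(0,0).
\]
Dividing by $n$ proves the last assertion.\epf

For example, let $F(x)=|x|^{1/2}\LL(|x|)^{-\beta}$ for large $|x|$. Then \eqref{decay} holds when $\beta>1/2$, and Theorem \ref{thm:growth} applies when $\beta<1/2$.

The next two theorems are proved in sections \ref{s:rate} and \ref{s:counter}. The first shows that \eqref{rate} and \eqref{postrate} cannot be improved. The second shows that Assumption \ref{ass}(ii) cannot be replaced by boundedness and smoothness of $F$.

\begin{theorem}\label{thm:rate}
Let $d\ge2$. There are a nonconstant $F\in C_c^\infty(\IR^d)$, a bounded smooth $\psi$, a map $\cg_{HJ}$ with $m=1$ and a datum $y$ such that, for all sufficiently negative $s$,
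\[
\max\big\{\dH(\mu^y_{s,0},\mu^y),\ \dH(\mu^y_{s,\psi},\mu^y)\big\}\ge c(\log|s|)^{-1/3}.
\]
\end{theorem}

\begin{theorem}\label{thm:counter}
Let $d\ge2$, and let $e_1$ be the first coordinate vector. There is a smooth $F$, bounded together with each of its derivatives, for which $\phi_s^0(e_1,0)-\phi_s^0(-e_1,0)$ does not converge in distribution as $s\to-\infty$.
\end{theorem}

We do not settle the borderline case $\beta=1/2$, or the analogues of Theorems \ref{thm:rate} and \ref{thm:counter} for $d=1$. Also, Theorem \ref{thm:growth} excludes only integrable solutions; it does not assert almost sure divergence.

\section{Proofs of technical results}
\subsection{Proof of Proposition \ref{prop:class}}\label{s:class}
{\it Step 1: the variation of $W$.} Let $\Psi(r)=r^2/\LL(r)$ for $r>1$ and $\Psi(r)=0$ for $r\le1$. This function is nondecreasing. Let $\ct_{s,t}$ be the supremum of $\sum_i\Psi(\omega(I_i))$ over finite families of non-overlapping intervals in $[s,t]$. We claim that
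\begin{equation}
\IE\ct_{0,t}\le ct,\qquad \limsup_{t\to\infty}\ct_{0,t}/t\le c\quad\mbox{almost surely}.\label{taylor}
\end{equation}
Put $h_k=8(2^k\log(k+3))^{1/2}$ for $k\ge0$ and $h_k=1$ for $k<0$. Consider an interval $I$ of a family, with $2^{k-1}<|I|\le2^k$. If $\omega(I)\le h_k$, then $\Psi(\omega(I))\le c|I|$. Such intervals contribute at most $ct$ in total.

In any case $I$ lies in some $J=[j2^k,(j+2)2^k]$. Each $J$ contains at most four intervals of the family at this scale, and at most $3t2^{-k}$ of the $J$ are needed. Since $\IP(\omega(J)>h)\le4\exp(-h^2/2^{k+4})$, the Cauchy-Schwarz inequality gives
\[
\IE\big[\omega(J)^2;\ \omega(J)>h_k\big]\le c\,2^k\exp(-h_k^2/2^{k+5}).
\]
The exponentials are summable over $k\in\mathbb Z$, which proves the first claim. The second follows from the subadditive ergodic theorem, since $\ct$ is superadditive.

\medskip
{\it Step 2: a pathwise bound.} For $M\ge1$, $r\ge0$ and $0<\beta\le1$,
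\begin{equation}
Mr\le\beta^{-1}M^2\LL(M)+c\beta^{1/4}\Psi(r).\label{young}
\end{equation}
To see this, we may assume $r>M\LL(M)/\beta\ge1/\beta$. If $r\le M^4$, then $\LL(r)\le c\LL(M)$, so $M\le c\beta r/\LL(r)$. If $r>M^4$, then $M<r^{1/4}\le\beta^{1/4}r^{1/2}\le c\beta^{1/4}r/\LL(r)$.

Let $\gamma$ be a curve on $[s,t]$ along which the expression in \eqref{decay} is at most $\ep$, and let $f=F\circ\gamma$. Starting from $\tau_0=s$, put $M_i=1+|f(\tau_i)|$. Let $\tau_{i+1}$ be the first time at which the variation of $f$ since $\tau_i$ reaches $M_i/2$, or $t$ if there is no such time. This gives finitely many intervals $I_i=[\tau_i,\tau_{i+1}]$ covering $[s,t]$.

On $I_i$ we have $1+|f|\ge M_i/2$, and $|\int_{I_i}f\,dW|\le2M_i\omega(I_i)$ by \eqref{parts}. For the last interval, $M_i\le2(1+|f(t)|)$. For all the others,
\[
M_i^2\LL(M_i)\le c\int_{I_i}(1+|f|)\LL(|f|)\,|\dot f|\,d\tau\le c\ep\int_{I_i}|\dot\gamma|\,d\tau .
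\]
Summing \eqref{young} over these intervals yields
\begin{equation}
|\sN(\gamma)|\le c\ep\beta^{-1}\sV(\gamma)+c\beta^{1/4}\ct_{s,t}+4(1+|F(\gamma(t))|)\,\omega[s,t].\label{path}
\end{equation}
By symmetry, $\gamma(t)$ may be replaced by $\gamma(s)$.

\medskip
{\it Step 3: proof of (a).} Integrating \eqref{decay} along rays gives $F(x)^2\LL(|F(x)|)=o(|x|)$. Where $|F(x)|\ge|x|^{1/4}$, we have $\LL(|F(x)|)\ge c\LL(|x|)$. Assumption \ref{ass}(i) follows.

The expression in \eqref{decay} is bounded on $\IR^d$. So \eqref{path} with $\beta=1$ gives $A_{0,t}(0,0)\ge-c(t+\ct_{0,t}+\omega[0,t])$, and $\Lambda<\infty$. By Lemma \ref{lem:pos}, $\Lambda>0$.

Given $\ep\in(0,1)$, let $\rho$ be so large that the expression in \eqref{decay} is at most $\ep$ for $|x|\ge\rho$. Use \eqref{path} with $\beta=\sqrt\ep$, and $\sV^2\le t\sK$, to get
\[
\ce_{0,t}(\rho,\eta_0)\le c(\eta_0)\ep t+c\ep^{1/8}\ct_{0,t}+c(\rho)\,\omega[0,t].
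\]
By \eqref{taylor}, $\limsup t^{-1}\ce_{0,t}$ is as small as we please when $\ep$ is small.

\medskip
{\it Step 4: proof of (b).} In this step only, we use the constants of \cite[section 5.1]{Hoang}. The potential is bounded, so (i) holds and $\Lambda<\infty$. Consider the curve which, on each $[l,l+1]$, waits at $x^{\max}$ or $x^{\min}$ according to the sign of $W(l+1)-W(l)$, and moves straight to its next position during the last $\alpha$ units of time. This curve shows that
\[
\Lambda\ge LE_1-2a^2/\alpha-2aKE_2\sqrt\alpha>LE_1/4,
\]
the last inequality coming from Assumption 5.1(iii) of \cite{Hoang}. For $\rho\ge b$, integration by parts on unit intervals and the law of large numbers give
\[
\limsup t^{-1}\ce_{0,t}(\rho,\eta_0)\le L_1E_1+K_1^2E_3/(2-4\eta_0).
\]
For small $\eta_0$ this is less than $(\frac1{16}+\frac16)LE_1<LE_1/4$.\epf

\subsection{Proof of Proposition \ref{prop:loc}}\label{s:loc}
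The first lemma does not use Assumption \ref{ass}.

\begin{lemma}\label{lem:up}
Fix $\rho,\ep>0$ and $0\le\lambda<\Lambda$. With probability $1-O(1/N)$,
\[
A_{s,t}(x,x')\le-\lambda(t-s)+\ep N
\]
for all $x,x'\in B(\rho)$ and all $s,t\in[-N,N]$ with $t-s\ge1$.
\end{lemma}
\pf Choose $\tau$ with $\IE A_{0,\tau}(0,0)\le-\lambda\tau$. The variables $\xi_k=A_{k\tau,(k+1)\tau}(0,0)$ are independent and identically distributed, with finite variance. If $t-s\le2\tau+2$, use a straight segment. Otherwise let $i\tau$ be the first multiple of $\tau$ which is at least $s+1$, and $j\tau$ the last which is at most $t-1$. Go straight to $(0,i\tau)$, follow optimal loops until $j\tau$, and go straight to $(x',t)$. The action is at most $\sum_{i\le k<j}\xi_k+c(1+\omega[-N,N])$. Kolmogorov's maximal inequality, applied to the $\xi_k$ and to $W$, completes the proof.\epf

Choose $0<\eta<\eta_0$, $\lambda_0<\lambda_1<\lambda_2<\Lambda$ and $0<\delta'<\delta<\lambda_2-\lambda_1$ such that $\theta\le2\sqrt{\eta\delta'}$. Fix $\rho$ as in Assumption \ref{ass}(ii). Define
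\[
U_{s,t}=\begin{cases}\max_{x,x'\in B(\rho)}A_{s,t}(x,x')&\mbox{if }t-s\ge1,\\ M(\rho)\,\omega[s,t]&\mbox{if }t-s<1,\end{cases}
\]
\[
Y_{s,t}=\ce_{s,t}(\rho,\eta)+U_{s,t}+\delta(t-s).
\]
Then $Y_{s,t}$ depends only on the increments of $W$ in $[s,t]$. Every $\rho$-excursion on $[s,t]$ satisfies
\begin{equation}
\ca(\gamma)-U_{s,t}\ge\eta\sK(\gamma)+\delta(t-s)-Y_{s,t}\ge2\sqrt{\eta\delta}\,\sV(\gamma)-Y_{s,t}.\label{exc}
\end{equation}

\begin{lemma}\label{lem:Y}
For every $p$ and all $w\ge2$, with probability at least $1-c_p(\log w)^{-p}$ we have $Y_{s,t}<0$ whenever $s\le0\le t$ and $t-s\ge w$.
\end{lemma}
\pf Put $\ep=(\lambda_2-\lambda_1-\delta)/4$. Let $S_N$ be the closed set of paths $W$ for which
\[
\ce_{s,t}(\rho,\eta_0)\le\lambda_1(t-s)+\ep N/2\qquad\mbox{for all }-N\le s\le t\le N.
\]
We first show that $\IP(S_N)\to1$. By Assumption \ref{ass}(ii) and time reversal, the variables
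\[
\sup_{t\ge0}\big(\ce_{0,t}(\rho,\eta_0)-\lambda_1t\big),\qquad \sup_{t\ge0}\big(\ce_{-t,0}(\rho,\eta_0)-\lambda_1t\big)
\]
are almost surely finite. Take a grid of mesh $\ep'N$, where $\ep'=\min\{1,\ep/(4\lambda_1)\}$. Extend an excursion by a constant, from an endpoint where $|\gamma|=\rho$, to the next grid time. This changes its action by at most $c\,\omega[-2N,2N]$. Hence $\ce_{s,t}(\rho,\eta_0)-\lambda_1(t-s)$ is at most $\ep N/4+c\,\omega[-2N,2N]$ plus the maximum of a bounded number of time shifts of the two variables above. So $\IP(S_N)\to1$.

We now use Borell's inequality \cite{Borell}. It states that if $\IP(S_N)\ge1/2$, then with probability at least $1-e^{-\alpha^2/2}$ one can write $W=W'+h$ with $W'\in S_N$ and $\int\dot h^2\le\alpha^2$. Take $\alpha^2=2(p+1)\log\log N$. For such a $W$ and an excursion of length $vN$ on $[s,t]\subset[-N,N]$,
\[
\eta\sK-\ca\le\lambda_1(t-s)+\ep N/2+\alpha\sqrt{2N}\,M(\rho+vN)-(\eta_0-\eta)v^2N/2 .
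\]
By Assumption \ref{ass}(i), $M(\rho+vN)\le o(1)\big((1+v)N/\LL(N)\big)^{1/2}$, uniformly in $v\ge0$. The last two terms are therefore at most
\[
N\big[o(1)\sqrt{1+v}-(\eta_0-\eta)v^2/2\big]\le\ep N/2
\]
for large $N$. Thus $\ce_{s,t}(\rho,\eta)\le\lambda_1(t-s)+\ep N$.

Combine this with Lemma \ref{lem:up} for $\lambda=\lambda_2$. With probability at least $1-c_p(\log N)^{-p-1}$, we have $Y_{s,t}\le-4\ep(t-s)+2\ep N<0$ whenever $s\le0\le t$ and $N/2<t-s\le N$. Sum over $N=2^k\ge w$.\epf

In particular, $\sup_{t\ge0}Y_{0,t}$ and $\sup_{s\le0}Y_{s,0}$ are almost surely finite. Fix $z>0$ such that each exceeds $z$ with probability at most $1/16$. Let $K=\lceil\log T\rceil$, and let $T$ be so large that $(3K+1)w\le T/2$ and $w>\rho$. Below, $\gamma$ is any minimizer as in Proposition \ref{prop:loc}(b).

\medskip
{\it Step 1: excursions are short.} Apply Lemma \ref{lem:Y} at each of the times $-kw$, $1\le k\le3K+1$. Outside an event of probability $c_pK(\log w)^{-p}$, we get $Y_{s',t'}<0$ for every interval $[s',t']$ of length at least $w$ which meets $J=[-(3K+1)w,-w]$. Suppose that such an interval is the closure of a component of $\{|\gamma|>\rho\}$. Since $\gamma$ ends in $B(\rho)$, its restriction to $[s',t']$ is a $\rho$-excursion.

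If $s'>s$, both endpoints of this excursion lie in $B(\rho)$. Minimality gives $\ca\le U_{s',t'}$, which contradicts \eqref{exc}.

If $s'=s$, comparison with a curve starting at $0$ gives
\[
\ca-U_{s,t'}\le\psi(0)-\psi(\gamma(s))\le\theta(\rho+\sV)+\sqrt{|s|}.
\]
Now $\theta\sV\le\eta\sK+\delta'(t'-s)$ and $t'-s\ge|s|/2$. So \eqref{exc} gives $Y_{s,t'}\ge(\delta-\delta')|s|/2-\theta\rho-\sqrt{|s|}$. This is positive for large $T$, again a contradiction.

Hence all components of $\{|\gamma|>\rho\}$ which meet $J$ have length less than $w$. In particular, $\gamma$ visits $B(\rho)$ during $[-3w,-2w]$.

\medskip
{\it Step 2: a good narrow place exists.} Call an interval $[a,b]$ of length $\ell$ \emph{narrow} if $\omega[a,b]\le1/\ell$. Call it \emph{good} if
\[
Y_{a',a}\le z\ \mbox{ for }a-w\le a'\le a,\qquad Y_{b,b'}\le z\ \mbox{ for }b\le b'\le b+w.
\]
These two properties are independent, and the second fails with probability at most $1/8$. The classical small ball estimate $\IP(\sup_{[0,1]}|W|\le r)\ge ce^{-\pi^2/(8r^2)}$ shows that the first has probability
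\[
q\ge ce^{-\pi^2\ell^3/2}\ge e^{-5\ell^3}=T^{-1/4}.
\]

For $1\le j\le K$, place $n=\lfloor w/\ell\rfloor$ consecutive intervals of length $\ell$ in the window $[-(3j+1)w,-3jw]$. Note that $nq\to\infty$. By Chebyshev's inequality, more than $nq/2$ of them are narrow with probability at least $3/4$. By Markov's inequality, fewer than $nq/2$ are narrow but not good, with probability at least $3/4$. So one of them is narrow and good with probability at least $1/2$.

This event depends only on the increments of $W$ in $[-(3j+2)w,-(3j-1)w]$, so these events are independent for different $j$. A narrow and good interval $[a,b]\subset J$ therefore exists with probability at least $1-2^{-K}$. Let $\Omega_T$ be the intersection of this event with the event of Step 1. As $p$ was arbitrary, $\Omega_T$ has the required probability.

\medskip
{\it Step 3: the ends of the narrow place.} Let $a'\le a$ be the last time, and $b'\ge b$ the first time, at which $\gamma\in B(\rho)$. By Step 1 they exist, and $a-a'<w$, $b'-b<w$.

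We build a competitor on $[a',b']$. On $[a',a]$, go optimally from $\gamma(a')$ to $0$ if $a-a'\ge1$, and stay at $\gamma(a')$ otherwise. Do the same, in reverse, on $[b,b']$. Join the two parts by a straight segment on $[a,b]$. By \eqref{up}, the total action is at most $U_{a',a}+U_{b,b'}+c/\ell$.

By \eqref{low}, the action of $\gamma$ on $[a,b]$ is at least $-c(1+|\gamma(a)|)/\ell$. Each of $[a',a]$ and $[b,b']$ is either a single point or carries a $\rho$-excursion of $\gamma$. So \eqref{exc} and minimality give
\[
2\sqrt{\eta\delta}\,\big((|\gamma(a)|-\rho)_++(|\gamma(b)|-\rho)_+\big)\le2z+c(1+|\gamma(a)|)/\ell .
\]
For large $\ell$, this bounds $|\gamma(a)|$ and $|\gamma(b)|$ by a constant $R$ independent of $T$.\epf

\subsection{Proof of Theorem \ref{thm:rate}}\label{s:rate}
In this section subscripts on $x$ and $\gamma$ denote coordinates. Let $F(x)=x_1\chi(x)$, where $\chi\in C_c^\infty((-3,3)^d)$ is even in $x_2$, vanishes for $|x_2|\le1$, and equals $1$ near $\pm2e_2$. Let $\psi\ge0$ be a smooth bounded function of $x_2$ which equals $0$ for $x_2\le-1$ and $1$ for $x_2\ge0$. We observe
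\[
\cg=\phi(e_2,0)-\phi(-e_2,-1),
\]
and write $\cg_s^0,\cg_s^\psi$ for the same observation of $\phi_s^0,\phi_s^\psi$.

Let $\Pi$ be the map which replaces $x_2$ by $-\max\{|x_2|,1\}$. Then $F\circ\Pi=F$ and $\psi\circ\Pi=0$, and for every curve
\begin{equation}
\ca(\gamma)-\ca(\Pi\gamma)=\tfrac12\int\dot\gamma_2^2\,{\bf 1}_{\{|\gamma_2|<1\}}\,d\tau.\label{fold}
\end{equation}
It follows that $\phi_s^\psi(-e_2,t)=\phi_s^0(-e_2,t)$. Since $\phi_s^0$ is even in $x_2$,
\[
\Delta_s:=\cg_s^\psi-\cg_s^0=\phi_s^\psi(e_2,0)-\phi_s^0(-e_2,0).
\]

{\it Step 1: every long interval offers a gain.} Given $c_0$, we claim that for large $\ell$,
\begin{equation}
\IP\big(A_{0,\ell}(-2e_2,-2e_2)>-(c_0+1)/\ell\big)\le e^{-c\ell^3}.\label{gain}
\end{equation}
Cut $[0,\ell]$ into $n$ blocks of small length $u=\ell/n$, and let $h(\tau)=\min\{\tau,1-\tau\}$. On a block starting at $\tau_k$, the loop $-2e_2+u^{3/2}h((\tau-\tau_k)/u)e_1$ has action $u^2(\frac12-\zeta_k)$, where the $\zeta_k\sim{\cal N}(0,1/12)$ are independent. This action is at most $-u^2$ with a fixed probability $p_0>0$. Use the loop on those blocks, and stay at $-2e_2$, at zero cost, on the others. By the Chernoff bound, with probability at least $1-e^{-p_0n/8}$ the total action is at most $-p_0\ell^2/(2n)$. Taking $n=\lfloor p_0\ell^3/(2c_0+2)\rfloor$ proves \eqref{gain}.

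Now let $\ell=C(\log|s|)^{1/3}$ with $C$ large. With probability tending to $1$, every interval $I=[k\ell,(k+1)\ell]\subset[s,0]$ carries a loop at $-2e_2$ of action at most $-(c_0+1)/\ell$.

\medskip
{\it Step 2: on this event $\Delta_s\ge1/(8\ell)$.} Let $\gamma$ be a minimizer for $\phi_s^\psi(e_2,0)$. Projection onto $[-3,3]^d$ preserves $F$ and $\psi$ and does not increase $\sK$, so we may assume that $\gamma$ stays in this cube. The curve $\Pi\gamma$ is a competitor for $\phi_s^0(-e_2,0)$.

If $\gamma_2(s)\ge0$, then $\psi(\gamma(s))=1$ and $\Delta_s\ge1$. Otherwise there is a time interval on which $\gamma_2$ passes from $0$ to $1$ within $[0,1]$. If its length is at most $4\ell$, then \eqref{fold} gives $\Delta_s\ge1/(8\ell)$.

If it is longer, it contains three consecutive intervals $I$. On them $\Pi\gamma$ lies in the plane $x_2=-1$, where $F=0$, so its action there is nonnegative. We replace this part of $\Pi\gamma$. During the first interval, move within the plane to $-e_2$ and then along the axis to $-2e_2$. During the second, follow the loop of Step 1. During the third, return in the same way to the required endpoint. As $F=0$ on both journeys, they cost at most $c_0/\ell$ in total, where $c_0$ depends only on $d$. Hence $\Delta_s\ge1/\ell$.

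\medskip
{\it Step 3: the posteriors.} By evenness, $\cg=\phi(-e_2,0)-\phi(-e_2,-1)\le A_{-1,0}(-e_2,-e_2)$. The right side is at most the action of any fixed loop, which can be chosen to be a nondegenerate Gaussian. So $\cg$ is not almost surely constant. Choose $y$ and $0<\alpha<\beta$ such that both events $\{\alpha<\pm(y-\cg)<\beta\}$ have positive probability. Let $S_\pm$ be their intersections with
\[
\{|\cg_s^0-\cg|\le\alpha/4,\ \ 1/(8\ell)\le\Delta_s\le\alpha/2\}.
\]
The last event has probability tending to $1$, by Step 2 and Theorem \ref{thm:forward}. Hence $\mu^y_{s,0}(S_\pm)\ge c$. By \eqref{Bayes},
\[
\frac{d\mu^y_{s,\psi}}{d\mu^y_{s,0}}=Z_s\exp\big(\Sigma^{-1}\Delta_s(y-\cg_s^0-\Delta_s/2)\big)
\]
for a deterministic $Z_s$. The exponent is at least $c/\ell$ on $S_+$ and at most $-c/\ell$ on $S_-$. Whether $Z_s\ge1$ or $Z_s<1$, the square root of this density differs from $1$ by at least $c/\ell$ on one of the two sets. Therefore $\dH(\mu^y_{s,\psi},\mu^y_{s,0})\ge c/\ell$, and the triangle inequality completes the proof.\epf

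\subsection{Proof of Theorem \ref{thm:counter}}\label{s:counter}
We place ever better traps alternately far to the right and far to the left. A lower bound for the action which is uniform in the potential is needed.

\begin{lemma}\label{lem:low}
Fix $M,\ep>0$. Let the potential $H$ be supported in $B(2D)$, with $|H|+|\nabla H|\le M$. With probability tending to $1$ as $D\to\infty$, uniformly in $H$, every curve on every interval $[s,t]\subset(-\infty,0]$ satisfies
\[
\ca(\gamma)\ge-\Lambda(H)(t-s)-\ep(D+|s|).
\]
\end{lemma}
\pf Projection onto $B(2D)$ does not increase the action, so we may assume that $\gamma$ lies in this ball. Extend it at both ends by straight segments, of duration between $1$ and $2$, to integer times $s',t'$ and to nearest lattice points $x,x'$. This costs at most $c(1+\omega[s-2,2])$. With probability tending to $1$, this is at most $\ep(D+|s|)/4$ for all $s\le0$. Also $\Lambda(H)\le c(M)$.

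By time reversal, subadditivity and \eqref{Lambda},
\[
2\,\IE A_{s',t'}(x,x')\ge\IE A_{0,2(t'-s')}(x,x)\ge-2\Lambda(H)(t'-s').
\]
Adding $h$ to $W$ changes $A_{s',t'}(x,x')$ by at most $M\sqrt{t'-s'}\,\|\dot h\|_{L^2}$. By Gaussian concentration \cite{Ledoux}, this variable falls more than $\ep(D+|s'|)/4$ below its mean with probability at most $e^{-c(D+|s'|)}$. For each $s'$ there are at most $cD^{2d}(|s'|+3)$ choices of $t',x,x'$. The sum of all these probabilities tends to $0$.\epf

{\it Step 1: the construction.} Fix a nonzero $f\in C^\infty$ supported in $B(1)$. Let
\[
\nu_n=(-1)^n\big(e_1\cos\tfrac1n+e_2\sin\tfrac1n\big),\qquad c_k=\cos\big(\tfrac1k-\tfrac1{k+1}\big).
\]
Then $\nu_n\cdot\nu_k<c_k<1$ for $n>k$. Given distances $D_n$, put $\rho_1=1$, $\rho_{n+1}=D_n+\rho_n$, $z_n=D_n\nu_n$ and $\cb_n=z_n+B(\rho_n)$. We require $D_n>3\rho_n$. Define
\[
F_1=f(\cdot-z_1),\qquad F_n=F_{n-1}+(1+2^{-n})F_{n-1}(\cdot-z_n).
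\]
The support of $F_{n-1}$ lies in $\bigcup_{k<n}\cb_k\subset B(\rho_n)$, and the added term is supported in $\cb_n$. Since $\prod(1+2^{-n})<\infty$, the limit $F$ is smooth and bounded together with each derivative.

Write $\Lambda_n=\Lambda(F_n)$ and $\lambda_n=\Lambda((1+2^{-n})F_{n-1})$. Projecting loops onto $\cb_n$ shows that $\Lambda_n\ge\lambda_n$. For $\alpha\ge1$ we have $\frac12\sK-\alpha\sN\le\alpha(\frac12\sK-\sN)$, so $\lambda_n\ge(1+2^{-n})\Lambda_{n-1}$. Also $\Lambda_1=\Lambda(f)>0$. Put $v_0=\sqrt{2\Lambda_1}$.

At stage $k$, choose first a small $\ep_k\le2^{-k-3}\Lambda_1$ and then a large $D_k$, so that for all $\bar v\ge v_0$,
\begin{gather}
\sqrt{\bar v^2-4\ep_k}\,(D_k-2\rho_k)-2\ep_kD_k>\bar v\,(c_kD_k+\rho_k+1),\label{detour}\\
D_k\sqrt{1-c_k^2}>\rho_k+1.\label{miss}
\end{gather}
We also require the bound of Lemma \ref{lem:low}, for $F_k,\ep_k,D_k$, to hold with probability at least $1-2^{-k}/10$. All these conditions can be met by every sufficiently large $D_k$. We work on the event, of probability at least $9/10$, that this bound holds for every $k$. By \eqref{miss}, a ray from $\pm e_1$ whose unit direction $e$ satisfies $e\cdot\nu_k\le c_k$ misses $\cb_k$.

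\medskip
{\it Step 2: the minimizer comes from the newest trap.} Fix $n\ge2$ and $F_{n-1}$, and let $D=D_n\to\infty$. Estimates containing $o(\cdot)$ hold with probability tending to $1$. Put $\lambda=\lambda_n$ and $v=\sqrt{2\lambda}$, and fix $K$ with $K(\lambda-\Lambda_{n-1})>v$. Let
\[
s_n=-KD,\qquad x'=(-1)^ne_1,\qquad x=-x'.
\]
Let $\gamma$ be a minimizer for $\phi^0_{s_n}(x,0)$ with the potential $F_n$.

From any point of $\cb_n$ at a time $r\in[s_n,-D/v-1]$, one can reach $(x,0)$ with action at most
\begin{equation}
-\lambda|r|+vD+o(D).\label{comp}
\end{equation}
Indeed, use Lemma \ref{lem:up} and projection onto $\cb_n$ to arrive at $z_n-\rho_n\nu_n$ at time $-D/v$, and then go straight to $x$. By \eqref{miss}, $F_n=0$ on this segment.

If $\gamma$ missed $\cb_n$, Lemma \ref{lem:low} for $F_{n-1}$ would give $\ca(\gamma)\ge-\Lambda_{n-1}KD-o(D)$. This contradicts \eqref{comp} with $r=s_n$. So let $t_1$ be the last time at which $\gamma\in\cb_n$, and let $t_2$ be the first later time at which $\gamma\in B(\rho_n)$. Between these times $\gamma$ lies in an open set where $F_n=0$, so it is straight.

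Put $u=t_2-t_1\le KD$. If $|t_1|\ge D/v+1$, then \eqref{comp}, and Lemma \ref{lem:low} on $[t_2,0]$, give
\[
\frac{(D-2\rho_n)^2}{2u}+\lambda u+(\lambda-\Lambda_{n-1})|t_2|\le vD+o(D).
\]
The first two terms add up to $v(D-2\rho_n)+(D-2\rho_n-vu)^2/(2u)$. Hence $u=D/v+o(D)$ and $t_2=o(D)$. In either case, $|t_1|\le D/v+o(D)$.

Let $z=\gamma(\tau)$ be the point of the straight piece with $\nu_n\cdot z=D-2\rho_n$. Then $z=z_n+O(1)$, and $F_n=0$ on the segments from $z$ to $x$ and to $x'$. Put
\[
\bar v=|z-x|/|\tau|,\qquad \bar\lambda=\bar v^2/2,\qquad e=(z-x)/|z-x|.
\]
Then $\bar v\ge v-o(1)$ and $e\to\nu_n$. So for large $D$ and all $k<n$,
\[
\bar v\ge v_0,\qquad e\cdot\nu_k\le c_k,\qquad\bar\lambda-\Lambda_k\ge2^{-k-2}\Lambda_1\ge2\ep_k.
\]

{\it Step 3: there are no detours.} Suppose that $\gamma$ meets some $\cb_k$, $k<n$, during $[\tau,0]$, and take the largest such $k$. Then $F_n(\gamma)=F_k(\gamma)$ on $[\tau,0]$. Let $r_1$ be the first time after $\tau$ at which $\gamma\in\bigcup_{j\le k}\cb_j$. Let $r_2$ be the last time at which $\gamma\in\cb_k$, and $r_3$ the first later time at which $\gamma\in B(\rho_k)$.

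The potential vanishes along $\gamma$ on $[\tau,r_1]$ and on $[r_2,r_3]$. On such a piece, for any $\lambda'>0$, the action plus $\lambda'$ times the duration is at least $\sqrt{2\lambda'}$ times the displacement. Hence
\[
\ca(\gamma|_{[\tau,r_1]})+\bar\lambda(r_1-\tau)\ge\bar v\,e\cdot(z-\gamma(r_1))\ge\bar v|z-x|-\bar v(c_kD_k+\rho_k+1).
\]
Next use the bound of Lemma \ref{lem:low} for $F_k$ on $[r_1,r_2]$ and on $[r_3,0]$. The two error terms total at most $2\ep_k(D_k+|r_1|)$. Since $\bar\lambda-\Lambda_k\ge2\ep_k$,
\begin{align*}
\ca(\gamma|_{[r_1,0]})+\bar\lambda|r_1|&\ge\ca(\gamma|_{[r_2,r_3]})+(\bar\lambda-2\ep_k)(r_3-r_2)-2\ep_kD_k\\
&\ge\sqrt{\bar v^2-4\ep_k}\,(D_k-2\rho_k)-2\ep_kD_k.
\end{align*}
Adding the two estimates and using \eqref{detour} gives $\ca(\gamma|_{[\tau,0]})+\bar\lambda|\tau|>\bar v|z-x|$. The straight segment from $z$ to $x$ gives equality here, which contradicts minimality.

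\medskip
{\it Step 4: conclusion.} By Step 3, $F_n(\gamma)=0$ on $[\tau,0]$, so the action of this piece is at least $|z-x|^2/(2|\tau|)$. Replace it by the segment from $z$ to $x'$. For large $D$ this gives
\begin{equation}
\phi^0_{s_n}(x',0)-\phi^0_{s_n}(x,0)\le\frac{|z-x'|^2-|z-x|^2}{2|\tau|}=-\frac{2|z\cdot e_1|}{|\tau|}\le-\frac{v_0}2.\label{sign}
\end{equation}
Fix $D_n$ so large that the estimates of Step 2 hold with probability at least $9/10$.

Comparison with a constant curve and \eqref{low} give a radius $R_n$, independent of the later distances, with the following property. With probability at least $19/20$, the minimizers on $[s_n,0]$ ending at $\pm e_1$ stay in $B(R_n)$, both for $F_n$ and for $F$. We require $D_{n+1}-\rho_{n+1}>R_n$, so that $F=F_n$ on that ball. Then \eqref{sign} holds for the potential $F$ with probability at least $3/4$.

Thus, with probability at least $3/4$, the observation $\phi^0_{s_n}(e_1,0)-\phi^0_{s_n}(-e_1,0)$ is at most $-v_0/2$ when $n$ is even, and at least $v_0/2$ when $n$ is odd. We may take $s_n\to-\infty$, so the observation has no limit in distribution.\epf

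\end{document}
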